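\documentclass[10pt,letterpaper]{article}
\usepackage{amsmath,amssymb}

\let\n\noindent
\newcommand{\ka}{\kappa}
\newcommand{\e}{\epsilon}
\newcommand{\la}{\lambda}
\newcommand{\E}{\mathcal{E}}
\newcommand{\qed}{\hfill$\square$\medskip}

\begin{document}

\title{A short derivation of the generating function\\
for $K$-restricted jagged partitions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\centerline{\bf ABSTRACT}
\vskip12pt

\n We give a short, self-contained proof of the multiple-sum formula of Fortin,
Jacob and Mathieu for $K$-restricted jagged partitions. The value of $K$ is
lowered one unit at a time. For $K$ even, this is done by rounding every
frequency down to an even number. For $K$ odd, a change of variables turns the
jagged partition into a multiset of integers, and it is done by removing pairs
of equal elements. The only $q$-series identity used is Euler's expansion of
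$(-zq;q)_\infty$. Andrews' formula for partitions with difference 2 at distance
$k-1$ comes out as a special case.

\section{Introduction}

A theorem of Andrews \cite{A74,A81} enumerates, by length and weight, the
partitions that satisfy $\la_j\geq\la_{j+k-1}+2$ and have fewer than $i$ parts
equal to 1. The answer is the multiple sum
\begin{equation}\label{F}
F_{k,i}(z)=\sum_{m_1,\dots,m_{k-1}\geq0}
\frac{q^{N_1^2+\cdots+N_{k-1}^2+L_i}\,z^{N}}{(q)_{m_1}\cdots(q)_{m_{k-1}}}\;,
\end{equation}
where $(a)_m=(1-a)(1-aq)\cdots(1-aq^{m-1})$ and
\begin{equation}\label{NL}
N_j=m_j+\cdots+m_{k-1}\,,\qquad L_i=N_i+\cdots+N_{k-1}\,,\qquad N=L_1\,.
\end{equation}
We use (\ref{F}) for all $k,i\geq1$, with $L_i=0$ when $i\geq k$ and
$F_{1,i}=1$. All series are formal.

Fortin, Jacob and Mathieu \cite{FJM} extended this theorem to {\it jagged
partitions}, the sequences $(n_1,\dots,n_\ell)$ of non-negative integers such
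that
\begin{equation}\label{jag}
n_j\geq n_{j+1}-1\,,\qquad n_j\geq n_{j+2}\,,\qquad n_\ell\geq1\,.
\end{equation}
The empty sequence is included. Given $K>2$, a jagged partition is {\it
$K$-restricted} if, for $1\leq j\leq\ell-K+1$,
\begin{equation}\label{res}
n_j\geq n_{j+K-1}+1\qquad\text{or}\qquad
n_j=n_{j+1}-1=n_{j+K-2}+1=n_{j+K-1}\,.
\end{equation}
Our purpose is to give a simpler proof of their main result.

\medskip
\n{\bf Theorem 1} \cite{FJM}{\bf.} Write $K=2\ka-\e>2$ with $\e\in\{0,1\}$, and
let $1\leq i\leq\ka$. Let $A_{K,2i}(\ell,n)$ count the $K$-restricted jagged
partitions of length $\ell$ and weight $n=\sum_jn_j$ in which the pair 01 occurs
at most $i-1$ times. Then, with $k=\ka$ in (\ref{NL}),
\begin{equation}\label{main}
\sum_{\ell,n\geq0}A_{K,2i}(\ell,n)z^\ell q^n=
\sum_{m_0,\dots,m_{\ka-1}\geq0}
\frac{q^{m_0(m_0+1)/2+\e m_0m_{\ka-1}+N_1^2+\cdots+N_{\ka-1}^2+L_i}\,z^{m_0+2N}}
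{(q)_{m_0}\cdots(q)_{m_{\ka-1}}}\;.
\end{equation}

Jagged partitions arose in conformal field theory \cite{JM02}, and the case of
even $K$ was settled in \cite{BFJM}. The general proof in \cite{FJM} sets up
three families of $q$-difference equations and checks a guessed solution, by a
long calculation resting on Andrews' recurrence for $F_{k,i}$. A second route is
contained in later work of Jacob and Mathieu \cite{JM06}. They map jagged
partitions to ordinary partitions in which every odd part has even frequency,
relate these to lattice paths, and count the paths by a $(K-1)$-fold sum.
Repeated $q$-binomial summation, which they sketch following an idea of Warnaar,
converts that sum into (\ref{main}). The same ordinary partitions have been
enumerated by recurrences \cite{A10,KY}, by Gordon marking \cite{Ku} and, most
recently, by Warnaar's particle motion \cite{DJ}. Each of these methods also
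yields a $(K-1)$-fold sum.

We keep the first step of \cite{JM06}, reproved here as Lemma 3, and replace the
rest by two elementary bijections (Lemmas 4 and 5) that produce (\ref{main})
directly. The main point is the change of variables (\ref{t}). It reduces the
difficult case, $K$ odd, to the fact that a multiset splits uniquely into a set
and a collection of pairs. No paths, moves or $q$-binomial summations are needed,
and Andrews' theorem is not assumed. The debt of this argument to particle motion
is described in section 6.

\section{Jagged partitions and frequencies}

We first record a jagged partition by the sizes of its blocks.

\medskip
\n{\bf Definition 2.} For $h\geq0$, let $\E_h$ be the set of sequences
$f=(f_1,f_2,\dots)$ of non-negative integers, almost all zero, such that
\[
f_j\ \text{is even for odd } j\,,\qquad f_j+f_{j+1}\leq h\ \text{ for all }j\geq1\,.
\]
Put $\ell(f)=\sum_jf_j$ and $w(f)=\frac12\sum_jjf_j$, and let $\nu(f)$ be the
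number of odd entries of $f$. With exponents denoting repetition, attach to $f$
the word
\begin{equation}\label{word}
J(f)=\cdots\,(23)^{f_5/2}\;2^{f_4}\;(12)^{f_3/2}\;1^{f_2}\;(01)^{f_1/2}\,.
\end{equation}

This word has length $\ell(f)$ and weight $w(f)$, and it contains $f_1/2$ pairs
01. For example, $f=(2,1,2,1,0,\dots)$ gives $2\,(12)\,1\,(01)$.

\medskip
\n{\bf Lemma 3} \cite{JM06}{\bf.} The map $J$ is a bijection from $\E_{K-1}$ to
the set of $K$-restricted jagged partitions.

\medskip
\n{\it Proof}: We begin by ignoring both (\ref{res}) and the bound on
$f_j+f_{j+1}$. In a word (\ref{word}), an entry can be smaller than a later one
only if both lie, at odd distance, in the same block $(p-1,p)^a$. So the word is
jagged. Its {\it rises}, meaning adjacent entries $(p-1,p)$, are exactly the
bracketed pairs, and hence it determines $f$.

Conversely, take a jagged partition. By (\ref{jag}), the left neighbour of a rise
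$(p-1,p)$ is at least $p$ and its right neighbour is at most $p-1$. In particular,
rises do not overlap. Give both entries of such a rise the label $2p-1$, and give
any other entry $p$ the label $2p$. The label $\la_j$ of $n_j$ satisfies
$|\la_j-2n_j|\leq1$. The left neighbour of the rise therefore has label at least
$2p-1$, and the right neighbour has label at most $2p-1$. Adjacent entries outside
the rises decrease weakly. Thus $\la_1\geq\cdots\geq\la_\ell\geq1$, and the jagged
partition is $J(f)$, where $f_s$ is the number of labels equal to $s$.

Now let $j'=j+K-1$. If $f\in\E_{K-1}$, any two consecutive values are taken by
fewer than $K$ labels, so
\[
2n_j+1\;\geq\;\la_j\;\geq\;\la_{j'}+2\;\geq\;2n_{j'}+1\,.
\]
Either $n_j>n_{j'}$, or equality holds throughout. In the latter case
$n_j=n_{j'}$, a rise starts at $j$ and a rise ends at $j'$. These are the two
alternatives in (\ref{res}).

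If instead $f_s+f_{s+1}\geq K$ for some $s$, then $J(f)$ contains a factor
$(p,p+1)^a\,p^b$ or $p^b\,(p-1,p)^a$ with $2a+b\geq K$. Take the first $K$ entries
of the former, or the last $K$ entries of the latter. They satisfy
$n_j\leq n_{j'}$, so the first alternative fails. The second fails too, because it
requires three distinct values. \qed

\section{Recurrence relations for generating functions}

Fix $i\geq1$ and define
\begin{equation}\label{G}
G_h(y,z)=\sum_{f\in\E_h,\ f_1\leq2i-2}y^{\nu(f)}z^{\ell(f)}q^{w(f)}\,.
\end{equation}
Then $G_0=1$, and by Lemma 3 the left side of (\ref{main}) is $G_{K-1}(1,z)$.
Setting $y=0$ retains the sequences all of whose entries are even. The next two
lemmas lower $h$ by one, for odd and even $h$ respectively.

\medskip
\n{\bf Lemma 4.} For $k\geq0$,
\begin{equation}\label{odd}
G_{2k+1}(y,z)=(-yzq)_\infty\,G_{2k}(0,z)\,.
\end{equation}

\n{\it Proof}: Round each $f_j$ down to an even number $g_j$. Then
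$f_{2p-1}=g_{2p-1}$ and $f_{2p}=g_{2p}+s_p$ with $s_p\in\{0,1\}$. Each sum
$f_j+f_{j+1}$ involves exactly one $s_p$, so it is at most $2k+1$ if and only if
the even number $g_j+g_{j+1}$ is at most $2k$. The $s_p$ are thus unconstrained,
and each contributes a factor $1+yzq^p$. \qed

\n{\bf Lemma 5.} For $k\geq1$ and $d=\max(k-i+1,0)$,
\begin{equation}\label{even}
G_{2k}(y,z)=\sum_{m\geq0}\frac{z^{2km}q^{km^2+dm}}{(q)_m}\,G_{2k-1}(y,zq^m)\,.
\end{equation}

\n{\it Proof}: Let $h=2k$. For $f\in\E_h$, put $f_0=0$ and
\begin{equation}\label{t}
t_j=jh+f_j-2(f_1+\cdots+f_j)\qquad(j\geq0)\,.
\end{equation}
Then $t_0=0$, $\,t_j\equiv f_j\pmod2$, and
\begin{equation}\label{dt}
t_{j+1}-t_j=h-f_j-f_{j+1}\geq0\,.
\end{equation}
This difference equals $h$ for large $j$. Let $T(f)$ be the multiset
$\{t_1,t_2,\dots\}$. By (\ref{dt}) it determines $f$, and
\begin{itemize}
\item[(a)] $f\in\E_{h-1}$ if and only if $T(f)$ has no repeated element;
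\item[(b)] $f_1\leq2i-2$ if and only if every element of $T(f)$ is at least $2d$,
since $t_1=h-f_1\geq0$.
\end{itemize}

Consider the insertion of two entries with sum $h$ after position $r\geq0$:
\begin{equation}\label{ins}
f'=(f_1,\dots,f_r,\;u,\;h-u,\;f_{r+1},\dots)\,.
\end{equation}
By (\ref{t}), its effect on $(t_1,t_2,\dots)$ is to insert two equal entries:
\begin{equation}\label{tau}
(t_1,\dots,t_r,\;\tau,\;\tau,\;t_{r+1},\dots)\,,\qquad\tau=t_r+h-f_r-u\,.
\end{equation}

{\it Two copies of any even $\tau\geq0$ can be added.} Given $f\in\E_h$, choose
$r$ with $t_r\leq\tau\leq t_{r+1}$ and define $u$ by (\ref{tau}). Then $u$ is
even, and $f_{r+1}\leq u\leq h-f_r$ by (\ref{dt}). The old entries keep the parity
of their positions, so $f'\in\E_h$.

{\it Any repeated element is even, and two copies of it can be removed.} If
$f'\in\E_h$ and $T(f')$ contains $\tau$ at least twice, then by (\ref{dt}) $f'$
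has the form (\ref{ins}), with $\tau$ as in (\ref{tau}). One of $u$ and $h-u$
occupies an odd position, so both are even, and so is $\tau$. Since
$f_r\leq h-u$ and $f_{r+1}\leq u$, we have $f_r+f_{r+1}\leq h$, and hence
$f\in\E_h$.

The insertion preserves $\nu$ and raises $\ell$ by $h$. By (\ref{t}) and
(\ref{tau}), its effect on the weight is
\begin{align}
2w(f')-2w(f)&=(r+1)u+(r+2)(h-u)+2(f_{r+1}+f_{r+2}+\cdots)\nonumber\\
&=2h-u+2\ell(f)+t_r-f_r\nonumber\\
&=h+2\ell(f)+\tau\,.\label{dw}
\end{align}

Now $T(f)$ splits in exactly one way into a set, made of its elements of odd
multiplicity, and finitely many pairs
$\{\tau_1,\tau_1\},\dots,\{\tau_m,\tau_m\}$. By (a) and the two statements in
italics, this splitting is a bijection
\begin{equation}\label{bij}
f\in\E_h\quad\longleftrightarrow\quad
g\in\E_{h-1}\ \text{ and even integers }\ 0\leq\tau_1\leq\cdots\leq\tau_m
\quad(m\geq0)\,,
\end{equation}
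where the set is $T(g)$. We have $\nu(f)=\nu(g)$ and $\ell(f)=\ell(g)+2km$.
Applying (\ref{dw}) $m$ times and using $1+3+\cdots+(2m-1)=m^2$, we get
\begin{equation}\label{wt}
w(f)=w(g)+m\,\ell(g)+km^2+\tfrac12(\tau_1+\cdots+\tau_m)\,.
\end{equation}
By (b), $f_1\leq2i-2$ holds exactly when $g_1\leq2i-2$ and every $\tau_s$ is at
least $2d$. Summing over the $\tau_s$ gives $q^{dm}/(q)_m$, and summing over $g$
gives $G_{h-1}(y,zq^m)$. \qed

As an illustration, take $K=5$, so that $h=4$. The table applies (\ref{bij}) to
the five 5-restricted jagged partitions of length 6 and weight 7. The removed
pair is underlined.
\[
\begin{array}{c|l|l|c}
J(f)&f&T(f)&J(g)\\ \hline
320101&(4,0,0,1,0,1)&\underline{0,0},4,7,10,13,16,\dots&21\\
230101&(4,0,0,0,2)&\underline{0,0},4,8,10,12,16,\dots&12\\
221101&(2,2,0,2)&\underline{2,2},4,6,8,12,16,\dots&11\\
121201&(2,0,4)&2,\underline{4,4},4,8,12,16,\dots&01\\
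212101&(2,1,2,1)&2,3,4,5,8,12,16,\dots&212101
\end{array}
\]
In the fourth row, for instance, (\ref{wt}) reads $7=1+2+2+2$.

Iterating the two lemmas gives the following refinement of Theorem 1.

\medskip
\n{\bf Theorem 6.} For $K=2\ka-\e>2$, and with $k=\ka$ in (\ref{NL}),
\begin{equation}\label{sol}
G_{K-1}(y,z)=\sum_{m_1,\dots,m_{\ka-1}\geq0}(-yzq^{1+\e m_{\ka-1}})_\infty\,
\frac{q^{N_1^2+\cdots+N_{\ka-1}^2+L_i}\,z^{2N}}{(q)_{m_1}\cdots(q)_{m_{\ka-1}}}\;.
\end{equation}

\section{Proof of Theorems 6 and 1}

Substituting (\ref{odd}) into (\ref{even}) gives, for $k\geq1$,
\begin{equation}\label{recG}
G_{2k}(y,z)=\sum_{m\geq0}\frac{z^{2km}q^{km^2+dm}}{(q)_m}\,
(-yzq^{1+m})_\infty\,G_{2k-2}(0,zq^m)\,.
\end{equation}
In the sum defining $F_{k+1,i}$, the last variable $m=m_k$ adds $m$ to each of
$N_1,\dots,N_k$, and exactly $d$ of these occur in $L_i$. Collecting terms
according to $m$, we therefore have
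\begin{equation}\label{recF}
F_{k+1,i}(z^2)=\sum_{m\geq0}\frac{z^{2km}q^{km^2+dm}}{(q)_m}\,F_{k,i}(z^2q^{2m})\,.
\end{equation}
At $y=0$ the two recurrences agree, and $G_0=F_{1,i}=1$. Hence
\begin{equation}\label{yzero}
G_{2k}(0,z)=F_{k+1,i}(z^2)\qquad(k\geq0)\,.
\end{equation}
Take $k=\ka-1$. If $K=2\ka$, then (\ref{odd}) and (\ref{yzero}) give (\ref{sol}).
If $K=2\ka-1$, then (\ref{recG}) is the sum (\ref{recF}) with the extra factor
$(-yzq^{1+m_{\ka-1}})_\infty$, which is again (\ref{sol}).

Finally, set $y=1$ and apply Euler's identity \cite[Eq.~(2.2.6)]{ATP},
\[
(-xq)_\infty=\sum_{m_0\geq0}\frac{x^{m_0}q^{m_0(m_0+1)/2}}{(q)_{m_0}}\;,
\]
with $x=zq^{\e m_{\ka-1}}$. This turns (\ref{sol}) into (\ref{main}). \qed

\section{Two further consequences}

The proof of Theorem 1 is complete. We note two other formulas that the same
argument delivers.

\medskip
\n{\bf Corollary 7} \cite{A74,A81}{\bf.} For $k\geq2$ and $1\leq i\leq k$, the
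partitions with $\la_j\geq\la_{j+k-1}+2$ and fewer than $i$ parts equal to 1 are
generated by $F_{k,i}(z)$.

\medskip
\n{\it Proof}: If $j$ occurs $c_j$ times as a part, the conditions read
$c_j+c_{j+1}\leq k-1$ and $c_1\leq i-1$. The sequences $f=2c$ are exactly those
counted by $G_{2k-2}(0,z)$, with $\ell(f)=2\sum c_j$ and $w(f)=\sum jc_j$. Now use
(\ref{yzero}). \qed

Theorem 7 of \cite{FJM} states (\ref{main}) together with a second multiple sum,
for an auxiliary series $\tilde B_{K,2i}(z)$. That series counts the
$K$-restricted jagged partitions with no zero entry and at most $2i-1$ final 1's.

\medskip
\n{\bf Corollary 8} \cite{FJM}{\bf.} The series $\tilde B_{K,2i}(z)$ is given by
the right side of (\ref{main}) with an extra factor $q^N$ in the summand.

\medskip
\n{\it Proof}: Replace the boundary condition in (\ref{G}) by $f_1=0$,
$f_2\leq2i-1$. Lemma 4 is unaffected, since $2i-1$ is odd. In Lemma 5 the new
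condition reads $t_1=h$, $t_2\geq2h-2i+1$, and we recall that $t_1\leq h$ always.
For $i>k$, it says that every element of $T(f)$ is at least $h$. For $i\leq k$, it
says that $h$ occurs once and that all other elements are at least $h+2d-1>h$. In
both cases it holds for $f$ exactly when it holds for $g$ and all the even numbers
$\tau_s$ are at least $h+2d$. So (\ref{even}) and (\ref{recG}) acquire a factor
$q^{km}$. Replacing $z^2$ by $z^2q$ has the same effect on (\ref{recF}), and
section 4 applies with $F_{k,i}(z^2q)$ in place of $F_{k,i}(z^2)$. \qed

\section{Complementary remarks}

The first remark concerns the origin of the two bijections. The rounding in
Lemma 4 is the frequency form of Lovejoy's correspondence between jagged
partitions and overpartitions, reported in \cite[section 6]{FJM}. Our $\nu(f)$ is
the number of overlined parts, and Theorem 6 shows that this number is the index
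$m_0$. The idea behind Lemma 5, that two adjacent frequencies of maximal sum form
a particle which can be detached from the rest, is due to Warnaar \cite{W}. It is
developed in \cite{FJMMT,DJK,DJJ} and adapted to parity conditions in \cite{DJ}.
In particular, sums of the deficits $h-f_j-f_{j+1}$ serve in \cite{DJJ} to locate
a particle after a given number of moves. Those constructions move particles one
after another in a prescribed order, and a reverse procedure shows that the result
is a bijection. What we have not seen before is the use of the whole multiset
$T(f)$ as a coordinate. In that coordinate the insertions commute, all the heaviest
particles are read off at once as pairs of equal elements, and there is no reverse
procedure to analyse.

The second remark concerns the term $\e m_0m_{\ka-1}$, which enters \cite{FJM} as
a guess. For even $K$, the odd frequencies split off immediately, so $m_0$ is
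coupled to nothing. For odd $K$, one must first remove $m_{\ka-1}$ pairs. By
(\ref{wt}) this replaces $z$ by $zq^{m_{\ka-1}}$, so the factor that splits off
next is $(-zq^{1+m_{\ka-1}})_\infty$. From then on every frequency is even, which
is why no other index is coupled to $m_0$.

\section{Conclusion}

Theorem 1 follows from two bijections applied alternately, one that rounds
frequencies and one that removes pairs from a multiset. They account for every
term of the multiple sum, for both parities of $K$ and all values of $i$. We have
dealt only with the sum side. Its product form at $z=1$ is a separate result,
deduced in \cite{FJM} from identities of Bressoud.

\end{document}
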